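\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Dcal{\mathcal{D}}
\def\Wcal{\mathcal{W}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\uf{\mathfrak{u}}
\def\bfr{\mathfrak{b}}

\title[Saturation for spherical Hecke algebras]{On saturation for the spherical Hecke algebra of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider triples of coweights of $E_8$ which satisfy the generalised triangle inequalities. We prove that the corresponding structure constant of the spherical Hecke algebra is non-zero after doubling the coweights, unless the triple comes from a subgroup of type $2A_4$ or $A_5+A_2+A_1$. In every case either doubling or tripling suffices. The proof deforms a triangle in the Bruhat--Tits building while keeping its side lengths fixed.
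\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field with uniformiser $\varpi$, let $G$ be a split adjoint simple group with simply laced root system $\Phi$, and put $K=G(O_F)$. We identify roots with coroots and write $Q\subset P$ for the root and weight lattices. A triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of dominant elements of $P$ is called a \emph{Hecke triple} if
\[
 1\in K\varpi^{\lambda_1}K\varpi^{\lambda_2}K\varpi^{\lambda_3}K,
\]
that is, if the associated structure constant of the spherical Hecke algebra does not vanish. For $\mathrm{PGL}_n$ this is the question of the invariant factors of a product of two matrices.

A Hecke triple satisfies $\lambda_1+\lambda_2+\lambda_3\in Q$. It also lies in the cone $\Dcal$ of triples whose adjoint orbits in the compact Lie algebra of type $\Phi$ contain three elements with sum zero. We call $\lambda$ \emph{admissible} if it satisfies these two conditions. Two questions arise.
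\begin{enumerate}
 \item Is every admissible triple a Hecke triple?
 \item Failing that, for how small an $N$ is $N\lambda$ a Hecke triple?
\end{enumerate}

Kapovich, Leeb and Millson \cite{KLM} proved that one can take for $N$ the least common multiple $k_\Phi$ of the coefficients of the highest root. This is $6$, $12$ and $60$ for $E_6$, $E_7$ and $E_8$. For an individual triple their argument gives $N=1$ or one of these coefficients, so $N\le 6$ for $E_8$. A positive answer to (1) would follow from the saturation conjecture for tensor products of Kapovich and Millson \cite{KM1}. That conjecture is a theorem of Knutson and Tao in type $A$ \cite{KT}. In type $D$ it was verified in ranks $4$, $5$ and $6$ in \cite{KKM} and \cite{Ki}, and proved in all ranks in the recent preprint \cite{OA}. Haines \cite{Ha} has treated sums of minuscule coweights, but $E_8$ has none.

Our main result concerns $E_8$. We say that $\lambda$ is \emph{solvable in} a subsystem $\Psi\subset\Phi$ if the three elements with sum zero can be chosen in the subalgebra of maximal rank with root system $\Psi$.

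\begin{thm}\label{thm-main}
Let $\Phi$ be of type $E_8$ and let $\lambda$ be admissible.
\begin{enumerate}
 \item If $\lambda$ is not solvable in a subsystem of type $2A_4$ or $A_5+A_2+A_1$, then $2\lambda$ is a Hecke triple.
 \item At least one of $2\lambda$ and $3\lambda$ is a Hecke triple. In particular $6\lambda$ is one.
\end{enumerate}
\end{thm}

No regularity assumption is made on the $\lambda_i$. The exceptional triples in (1) form finitely many polyhedral cones, given by Horn's inequalities for matrices of size at most $6$. We have not been able to remove this exception, and question (1) is not settled here. The proof of the theorem passes through the smaller exceptional types.

\begin{prop}\label{prop-E67}
If $\Phi$ is of type $E_6$ or $E_7$ and $\lambda$ is admissible, then $2\lambda$ is a Hecke triple.
\end{prop}

Consequences for constant terms and tensor products are given in Corollary~\ref{cor-app}.

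An admissible triple gives the side lengths of a triangle in the building, and one has to bring the vertices of this triangle into $\frac1NP$. In sections~\ref{sect-background} and~\ref{sect-spirals} we encode triangles by polynomials in the Iwahori--Hecke algebra, whose order of vanishing at $q=1$ is a number of folds. Section~\ref{sect-tight} constructs a triangle with few folds and wide angles. In section~\ref{sect-deform} we add one fold and translate the vertices along a line. The translation can only stop at a triangle coming from a subsystem. Its existence depends on a dimension estimate, which is proved in section~\ref{sect-estimate}. Section~\ref{sect-proof} concludes.

Several of these ideas have precedents. Folded geodesics were brought to this problem in \cite{KLM} and \cite{KM2}. The moves in section~\ref{sect-spirals} are those of Deligne--Lusztig reduction (cf.\ \cite{He}), and our handling of singular sides is modelled on B\'edard's sequences \cite{Be}. The search for an integral point along an edge has an analogue in integer programming \cite{VC}.

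\section{Background on triangles and subsystems}\label{sect-background}

\subsection{}
Let $V$ be the Euclidean space spanned by $\Phi$, with $(\beta,\beta)=2$ for all roots, and let $r=\dim V$. We identify $V$ with the standard apartment. The Weyl group is $W$ and the affine Weyl group is $W_a=Q\rtimes W$, with walls $(\beta,x)=k$ for $k\in\ZZ$. The \emph{length} of a vector of $V$, or of a segment in the building, is the associated dominant vector.

A \emph{subsystem} is a subset $\Psi\subset\Phi$ with $\Psi=\Phi\cap\ZZ\Psi$. If it has rank $r$, its \emph{index} is $[Q:\ZZ\Psi]$. It defines a reductive subgroup $H_\Psi\subset G$ containing the standard maximal torus. We call $a=(a_1,a_2,a_3)\in V^3$ a \emph{$\Psi$-solution} if the compact Lie algebra of $H_\Psi$ contains elements $A_i$, conjugate to $a_i$ under $H_\Psi$, with $A_1+A_2+A_3=0$. Then $a_1+a_2+a_3$ lies in the span of $\Psi$, and $a$ is also a solution for every larger subsystem. A triple $\lambda$ is solvable in $\Psi$ precisely if there is a $\Psi$-solution with $a_i\in W\lambda_i$.

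\subsection{}\label{ssect-facts}
We use the following known results.
\begin{enumerate}
 \item[(a)] The triple $a$ is a $\Psi$-solution if and only if the extended building of $H_\Psi$ contains a triangle whose sides have the same $\Psi$-lengths as the $a_i$. The cone $\Dcal$ is convex and polyhedral. The set of Hecke triples does not depend on $F$, and consists of the side lengths of triangles with special vertices \cite{KLM}.
 \item[(b)] In types $A$ and $D$ every admissible triple is a Hecke triple. Indeed $V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}$ has a non-zero invariant under the dual group by \cite{KT} and \cite{OA}, and such triples are Hecke triples by \cite{KLM}.
 \item[(c)] Suppose that $a_i\in W\lambda_i$, that $\sum a_i\in\ZZ\Psi$, and that the projection of $a$ to each irreducible component of $\Psi$ gives a Hecke triple. Then $\lambda$ is a Hecke triple. Indeed the corresponding statement holds in $H_\Psi\subset G$ by reduction to the adjoint group \cite[Lemma~9.4]{Ha}.
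\end{enumerate}

We say that $y\in V$ is \emph{feasible} for $\lambda\in P^3$ if there is a triangle with side lengths $\lambda$ which has a vertex of the same type as $y$. The types of the other two vertices are then represented by points of $y+P$. Passing to a totally ramified extension of degree $N$ and using (a), one obtains as in \cite{KLM}:
\begin{enumerate}
 \item[(d)] If $y$ is feasible for $\lambda$ and $Ny\in P$, then $N\lambda$ is a Hecke triple.
\end{enumerate}

\begin{lem}\label{lem-lattice}
Let $\gamma_1,\dots,\gamma_r$ be linearly independent roots, let $Q'$ be the lattice they span, let $P'$ be its dual, and put $w=s_{\gamma_r}\cdots s_{\gamma_1}$.
\begin{enumerate}
 \item We have $(1-w)P'=Q'$.
 \item If $(1-w)y\in Q$, then $[Q:Q']\,y\in P$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $x-wx=\sum_j(s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j,x)\gamma_j$, and the roots $s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$ form a basis of $Q'$. This proves (1) and shows that $|\det(1-w)|=[Q:Q']^2[P:Q]$.

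In (2), an element of $W_a$ with linear part $w$ fixes $y$. So $w$ lies in the Weyl group of $\Phi_y=\{\beta\mid(\beta,y)\in\ZZ\}$, and $\Phi_y$ has rank $r$. Let $n$ be its index. As $1-w$ maps the dual of $\ZZ\Phi_y$ into $\ZZ\Phi_y$, its determinant is divisible by $n^2[P:Q]$. Hence $n$ divides $[Q:Q']$, and $ny\in P$.
\end{proof}

\section{Basic properties of spirals}\label{sect-spirals}

\subsection{}
Let $\Wcal$ be $W$ or $W_a$. A \emph{chamber} is a closed Weyl chamber or a closed alcove, respectively, and $\delta(C,C')\in\Wcal$ is the relative position of two chambers. Consider the Hecke algebra of $\Wcal$ over $\ZZ[z]$, with $T_s^2=1+zT_s$. Let $f(x_1,x_2,x_3)$ be the coefficient of $T_1$ in $T_{x_1}T_{x_2}T_{x_3}$. It has non-negative coefficients and is invariant under cyclic permutations. If it is non-zero, every thick building of type $\Wcal$ contains a closed sequence of three chambers with relative positions $x_1,x_2,x_3$.

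\begin{defn}
A \emph{spiral} consists of $g\in\Wcal$ and points $y_i\in V$ ($i\in\ZZ$) with $y_{i+3}=gy_i$. It is \emph{linear} if $\Wcal=W$ and \emph{affine} if $\Wcal=W_a$. Its \emph{sides} are $a_i=y_i-y_{i-1}$, and its \emph{side lengths} are the lengths of $a_1,a_2,a_3$. We always write $w$ for the linear part of $g$, so that $a_{i+3}=wa_i$.

A \emph{framing} is a choice of chambers $C_i\ni y_i$ with $C_{i+3}=gC_i$. The polynomial of a framed spiral is
\[
 R=f\bigl(\delta(C_0,C_1),\delta(C_1,C_2),\delta(C_2,C_3)\bigr),
\]
and its \emph{order} is the order of vanishing of $R$ at $z=0$.
\end{defn}

A spiral is determined by $g$ and any three consecutive points, and shifting the indices does not change $R$. If an affine spiral with side lengths $\lambda\in P^3$ has a framing with $R\ne0$, then $y_0$ is feasible for $\lambda$.

\subsection{}
Let $H$ be a wall of $C_i$, with reflection $t$. The incoming (resp.\ outgoing) side at $i$ is \emph{long} at $H$ if $H$ separates $C_i$ from $C_{i-1}$ (resp.\ from $C_{i+1}$), and \emph{short} otherwise. We use two moves.

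The \emph{pass} keeps $g$, $C_{i+1}$ and $C_{i+2}$ and replaces $C_i$ by $tC_i$. It exchanges long and short for both sides. The \emph{flip} keeps the chambers and points with indices $i,i+1,i+2$ and replaces $g$ by $gt$. It replaces $C_{i-1}$ by $tC_{i-1}$, so it exchanges long and short for the incoming side only. If $y_i\in H$, then the pass is another framing of the same spiral, and the flip has the same sides $a_{i+1},a_{i+2},a_{i+3}$ while $a_i$ is reflected.

\begin{lem}\label{lem-moves}
Inequalities being understood coefficientwise, the following hold.
\begin{enumerate}
 \item If one of the two sides is short, then $R_{\rm pass}\ge R$.
 \item If the incoming side is short and the outgoing side is long, then $R_{\rm flip}\ge zR$.
 \item If both sides are long, then $R=R_{\rm pass}+zR_{\rm flip}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x<xs$ and $x'<sx'$, then $T_{xs}T_{x'}=T_xT_{sx'}$ and $T_{xs}T_{sx'}=T_xT_{x'}+zT_xT_{sx'}$.
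\end{proof}

\subsection{}\label{ssect-chains}
Fix a minimal gallery from $C_1$ to $C_2$. A \emph{chain} of length $k$ is a subsequence $H_1,\dots,H_k$ of the walls it crosses, with reflections $t_1,\dots,t_k$, such that $g=t_k\cdots t_1$ and such that $t_{j-1}\cdots t_1C_0$ and $C_2$ lie on the same side of $H_j$ for every $j$. Multiplying $T_{\delta(C_0,C_1)}$ successively by the generators along the gallery shows that \emph{the coefficient of $z^k$ in $R$ is the number of chains of length $k$}. This is Deodhar's expansion in distinguished subexpressions \cite{De}.

Let $\gamma_j$ be a root orthogonal to $H_j$ and put $\Psi=\Phi\cap\sum_j\ZZ\gamma_j$. The chain is also a chain for the $\Psi$-chambers containing the $C_i$. By \ref{ssect-facts}(a), the sides $(a_1,a_2,a_3)$ therefore form a $\Psi$-solution. This applies to linear spirals too, since Weyl chambers in the spherical building at the origin extend to sectors in the affine building of a group over a Laurent series field.

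\section{Tight spirals}\label{sect-tight}

\subsection{}
In this section spirals are linear, and the $y_i$ and $a_i$ are regular unless we say otherwise. The framing is then unique. When working with chains we move $y_0,y_1,y_2$ slightly into general position and use the gallery along the segment $[y_1,y_2]$. We choose the signs of the roots of a chain so that $(\gamma_j,a_2)>0$. For a $w$-stable set $\Sigma\subset\Phi$ we count \emph{descents}:
\[
 \Delta(\Sigma)=\#\{(\beta,i)\in\Sigma\times\{1,2,3\}\mid(\beta,a_i)>0>(\beta,a_{i+1})\}.
\]
This number does not change when the indices are shifted.

\begin{lem}\label{lem-descents}
If $\Sigma$ is stable under the reflections of a chain with roots $\gamma_1,\dots,\gamma_k$, then $\Delta(\Sigma)\ge\#\Sigma+\#\{j\mid\gamma_j\in\Sigma\}$.
\end{lem}
\begin{proof}
Let a point $u$ move from $y_1$ to $y_2$. When it has crossed exactly the walls $H_1,\dots,H_j$ of the chain, put $x=u-t_j\cdots t_1y_0$ and $b=t_j\cdots t_1a_1$. Consider
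\[
 D=\#\{\beta\in\Sigma\mid(\beta,a_2)>0,\ (\beta,x)>0\}+\#\{\beta\in\Sigma\mid(\beta,x)<0,\ (\beta,b)<0\}.
\]
Let $d$ be the number of descents with $i=1$. At the start $x=b=a_1$, so $D=\#\Sigma-d$. At the end $x=-a_3$ and $b=a_4$, so $D=\Delta(\Sigma)-d$.

Between two walls of the chain $x$ moves in the direction $a_2$. A root leaving the second set then enters the first, and no root leaves the first. So $D$ does not decrease.

At $H_j$ both $x$ and $b$ are reflected in $\gamma=\gamma_j$, so the second term is unchanged. Before the reflection we have $(\gamma,x)<0$. For a pair $\beta,\beta-\gamma$ with $(\beta,\gamma)=1$, the reflection moves the larger of the two values on $x$ to $\beta$, which has the larger value on $a_2$. So the contribution of the pair to the first term does not decrease. If $\gamma\in\Sigma$, then $\gamma$ itself enters the first set.
\end{proof}

\begin{defn}
A spiral is \emph{$k$-tight} if it has a chain of length $k$ and $\Delta(\Phi)\le\#\Phi+k$.
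\end{defn}

Let $\Sigma$ be stable under the reflections of such a chain and contain none of its roots. Applying the lemma to $\Sigma$ and to its complement gives
\begin{equation}\label{eq-tight}
 \Delta(\Sigma)=\#\Sigma.
\end{equation}

\subsection{}\label{ssect-cover}
Let $a,a'$ be regular and let the root $\beta$ be positive on both. Replacing $a$ by $s_\beta a$ increases the number of roots $\rho$ with $(\rho,a)>0>(\rho,a')$ by $1+2m$. Here $m$ is the number of ways to write $\beta$ as an unordered sum of two roots which are positive on both $a$ and $a'$. This is seen by considering $\pm\beta$ and the pairs $\rho,\rho-\beta$ separately.

\begin{prop}\label{prop-tight}
Every point of $\Dcal$ is a limit of side lengths of $r$-tight spirals for which $1-w$ is invertible.
\end{prop}
\begin{proof}
Let $U\subset\Dcal$ be the set of these limits. If $1-w$ is invertible, then $(y_0,y_1,y_2)\mapsto(a_1,a_2,a_3)$ is a linear isomorphism. Tightness depends only on $w$ and on the chambers of the $y_i$ and $a_i$. So $U$ is a finite union of polyhedral cones of dimension $3r$.

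\emph{Step 1: $U$ is not empty.} Let $\alpha_j$ be the simple roots and put $\gamma_j=s_1\cdots s_{j-1}\alpha_j$. Take $a_1$ regular antidominant, and $a_2$ regular dominant and very small. As the $\gamma_j$ are linearly independent, we can choose $y_1$ so that $[y_1,y_1+a_2]$ crosses their walls in order. These walls form a chain for $w=s_1\cdots s_r$. Since $a_3$ is close to $-wa_1$, the numbers of descents for $i=1,2,3$ are $\#\Phi/2$, $r$ and $\#\Phi/2$.

\emph{Step 2: the boundary of $U$.} Suppose that $U\ne\Dcal$. As $\Dcal$ is convex, it has an interior point $\lambda^\circ$ near which $U$ is a half-space, and which lies on only one of the hyperplanes bounding our cones. Then $\lambda^\circ$ is regular. It comes from a limit of $r$-tight spirals in which exactly one point, say $y_0$, lies on exactly one wall $\alpha^\perp$.

The pass at this wall has no chain of length $r$, since otherwise $U$ would contain the other half-space. By Lemma~\ref{lem-moves} both sides are long, and the flip has a chain of length $r-1$. As both sides are long, $(\alpha,a_0)$ and $(\alpha,a_1)$ have opposite signs. By \ref{ssect-cover} the flip has fewer descents. Moving $y_0$ slightly into its chamber, we obtain an $(r-1)$-tight spiral for $w'=ws_\alpha$. From now on $y_i$ and $a_i$ refer to this spiral, taken in general position.

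As $w$ has no fixed vector, the $r-1$ roots of its chain are linearly independent. Let $v\ne0$ be orthogonal to them. Every spiral for $w'$ satisfies $(v,a_1+a_2+a_3)=0$, so this is the equation of the boundary of $U$ near $\lambda^\circ$. We choose the sign of $v$ so that $U$ is given there by $(v,a_1+a_2+a_3)\le0$, and put $\Sigma=\{\beta\mid(\beta,v)>0\}$.

\emph{Step 3: we claim that}
\begin{equation}\label{eq-interior}
 \sum_{i=1}^3\#\{\beta\in\Sigma\mid(\beta,a_i)>0\}>\#\Sigma.
\end{equation}
Let $\g=\uf^-\oplus\lf\oplus\uf$ be the decomposition of the complex Lie algebra given by the sign of $v$. By \ref{ssect-chains} there are Hermitian elements $A_i\in\lf$ with sum zero which are conjugate to the $a_i$ in the Levi subgroup. Let $\bfr_i$ be the sum of the non-negative eigenspaces of $A_i$ in $\g$. It is a Borel subalgebra, and $A_i$ is positive definite on $\uf^-\cap\bfr_i$. Since $\sum A_i=0$, the map
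\[
 \uf^-\longrightarrow\bigoplus_i\uf^-/(\uf^-\cap\bfr_i)
\]
is injective. If \eqref{eq-interior} fails, it is surjective as well. Then a general triple of Borel subalgebras has the same positions as the $\bfr_i$ relative to some conjugate of $\lf\oplus\uf$. For rational weights in $\Dcal$ a general triple of flags is semistable. By the Hilbert--Mumford criterion the linear form $(v,a_1+a_2+a_3)$ therefore does not change sign on $\Dcal$. This is impossible, as it vanishes at the interior point $\lambda^\circ$.

\emph{Step 4: crossing the boundary.} By \eqref{eq-tight} and \eqref{eq-interior}, some $\beta\in\Sigma$ is positive on two consecutive sides. After shifting indices these are $a_0$ and $a_1$. Choose such a $\beta$ with $(\beta,a_0)$ minimal. Then $\beta$ is not a sum of two roots positive on $a_0$ and $a_1$, because one of the two would lie in $\Sigma$.

Translating all the $y_i$ by a multiple of $v$ changes neither the sides nor the chain, whose walls contain $v$. We translate until $(\beta,y_0)$ is negative and very small. Then $\beta^\perp$ is a wall of $C_0$ at which the incoming side is short and the outgoing side is long. By Lemma~\ref{lem-moves}(2) and \ref{ssect-cover} the flip is $r$-tight, and $1-w's_\beta$ is invertible by Lemma~\ref{lem-lattice}. Its sides $a_i'$ are close to the $a_i$ for $i=1,2,3$, and
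\[
 (v,a_1'+a_2'+a_3')=(v,s_\beta y_0-y_0)=-(\beta,y_0)(\beta,v)>0.
\]
This contradicts the choice of $v$.
\end{proof}

\begin{cor}\label{cor-start}
Let $\lambda\in\Dcal$. There are $\gamma_j,Q',P',w$ as in Lemma~\ref{lem-lattice} and a linear spiral $(w,y_i)$, not necessarily regular, with side lengths $\lambda$ and the following properties. Put $\Psi=\Phi\cap Q'$.
\begin{enumerate}
 \item For each $u\in P'$ the points $y_i+u$ form an affine spiral with linear part $w$. It has a framing with a chain whose roots are $\gamma_1,\dots,\gamma_r$.
 \item Assume that
 \begin{equation}\label{eq-estimate}
  \sum_{i=1}^3\#\{\beta\in\Phi\setminus\Psi\mid(\beta,a_i)=0\}<\#(\Phi\setminus\Psi).
 \end{equation}
 Then, after a shift of indices, there are $\beta\in\Phi\setminus\Psi$ and $m\ge1$ with
 \begin{equation}\label{eq-run}
  (\beta,a_0)>0,\qquad(\beta,a_1)=\dots=(\beta,a_{m-1})=0,\qquad(\beta,a_m)>0.
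 \end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
Approximate $\lambda$ by general $r$-tight spirals. We may assume that $w$, the chain, and the chambers of the sides are the same for all of them. Their points converge because $1-w$ is invertible. After translation by $u\in P'$ the walls of the chain are affine walls. So the alcoves containing the translated points of a close approximation give the framing in (1).

For (2) put $\Sigma=\Phi\setminus\Psi$. As $\Sigma=-\Sigma$, inequality \eqref{eq-estimate} says that $(\beta,a_i)>0$ for more than $\#\Sigma$ pairs $(\beta,i)\in\Sigma\times\{1,2,3\}$. Each sequence $(\beta,a_i)_{i\in\ZZ}$ is periodic. If \eqref{eq-run} never occurs, then the first non-zero term after any positive term is negative. The approximating spiral has a descent between these two terms, and different positive terms give different descents. This contradicts \eqref{eq-tight}.
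\end{proof}

\section{Deformation of triangles}\label{sect-deform}

A root as in \eqref{eq-run} allows us to move the vertices at the cost of one more fold. When the sides are singular, the run of zeros may go round the triangle several times, so the passes have to be made in the right order.

\begin{lem}\label{lem-fold}
Let $(g,y_i)$ be an affine spiral with sides in $P$, all of whose framings have order at most $k$. Let $\beta$ satisfy \eqref{eq-run} and $(\beta,y_0)\in\ZZ$, and let $t$ be the reflection in the wall through $y_0$ orthogonal to $\beta$. Let $v\in V$ satisfy $ws_\beta v=v$ and $(\beta,v)<0$. Then the spiral determined by $gt$ and $y_0+\epsilon v$, $y_1+\epsilon v$, $y_2+\epsilon v$ has sides $a_1,a_2,a_3$. For small $\epsilon\ge0$ it has a framing of order at most $k+1$.
\end{lem}
\begin{proof}
The first assertion holds because $gt(y_0+\epsilon v)=y_3+\epsilon v$. Throughout the proof the $a_i$ denote the sides of the original spiral.

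The root system $\Phi_{y_c}$ does not depend on $c$, and its positive systems correspond to the alcoves containing $y_c$. Fix a regular $\omega\in V$. For $c\in\{0,1,2\}$ and $0\le d\le m$ let $C_c(d)\ni y_c$ be the alcove for which a root is positive if its first non-zero value on the list
\[
 a_{c+1},\dots,a_{c+d},\ v,\ a_{c+d+1},\dots,a_{c+m},\ \omega
\]
is positive. The walls separating $C_c(d)$ from $C_c(d-1)$ belong to the roots $\rho\in\Phi_{y_c}$ with
\begin{equation}\label{eq-rho}
 (\rho,a_{c+1})=\dots=(\rho,a_{c+d-1})=0,\qquad(\rho,a_{c+d})>0>(\rho,v).
\end{equation}
We start from the framing $(C_c(m))_c$. For $d=m,\dots,1$, and for $c=0,1,2$ in turn, we move $C_c$ from $C_c(d)$ to $C_c(d-1)$ by passes along a minimal gallery. For $d=m$ and $c=0$ one of the roots crossed is $\beta$, and immediately after crossing it we flip at its wall.

We claim that the outgoing side is short before each pass. The current alcove $C_c$ lies on the positive side of the wall of $\rho$, and we must show that $C_{c+1}$ does too. If $d=1$, this follows from $(\rho,a_{c+1})>0$. If $d>1$, the wall contains $y_{c+1}$. By \eqref{eq-rho} it is then enough to see that $C_{c+1}$ is defined by a list beginning with $a_{c+2},\dots,a_{c+d}$. This is clear for $c=0,1$. For $c=2$ the alcove $C_3$ is $gC_0(d-1)$ or $gtC_0(d-1)$. Since $s_\beta$ fixes $a_1,\dots,a_{d-1}$, its list begins with $wa_1,\dots,wa_{d-1}$ in either case, as required.

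By Lemma~\ref{lem-moves}(1) no pass increases the order. At the moment of the flip the outgoing side has just become long. The incoming side is short, because $C_0$ and $y_{-1}=y_0-a_0$ both lie on the negative side of the wall of $\beta$. So the flip increases the order by at most one. Finally $y_c+\epsilon v\in C_c(0)$ for small $\epsilon\ge0$.
\end{proof}

\begin{thm}\label{thm-segment}
Let $\lambda$ be admissible and let $\ell$ be a prime. Assume that every proper subsystem $\Psi$ in which $\lambda$ is solvable has rank $r$ and index $\ell$, and that \eqref{eq-estimate} holds for all its solutions with $a_i\in W\lambda_i$. Then there are $\xi\in P$ and $j\in\ZZ$ such that $\tau\xi$ is feasible for $\lambda$ whenever
\[
 \frac{j-1}{\ell}\le\tau\le\frac{j}{\ell}.
\]
\end{thm}
\begin{proof}
If $\lambda$ is a Hecke triple we take $\xi=0$. Assume that it is not.

Consider any framed affine spiral with side lengths $\lambda$ and a chain of length $k\le r$. By \ref{ssect-chains} and our assumption, $k=r$ and the roots of the chain span a lattice of index $1$ or $\ell$. We have $(1-w)y_0\in Q$, since $gy_0-y_0=a_1+a_2+a_3\in Q$. By Lemma~\ref{lem-lattice}(2), index $1$ would give $y_0\in P$, and $\lambda$ would be a Hecke triple. Thus
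\begin{equation}\label{eq-minimal}
 k=r,\quad\text{the index is }\ell,\quad\text{and }\ell y_0\in P.
\end{equation}

Take the data of Corollary~\ref{cor-start}. By part (1) and \eqref{eq-minimal}, the sides form a $\Psi$-solution and $[Q:Q']=\ell$. So part (2) gives a root $\beta\notin Q'$ satisfying \eqref{eq-run}. Put $v=(1-w^{-1})^{-1}\beta$. As $w^{-1}v=v-\beta$ has the same norm as $v$, we obtain
\[
 (\beta,v)=1,\qquad ws_\beta v=v,\qquad(1-w)v=-w\beta\equiv-\beta\pmod{Q'}.
\]
The class of $\beta$ generates $Q/Q'$, so $a_1+a_2+a_3\equiv j\beta$ for some $j\in\ZZ$. Since $(1-w)y_0=-(a_1+a_2+a_3)$, Lemma~\ref{lem-lattice}(1) gives $jv-y_0\in P'$. Translating by this vector, we obtain an affine spiral $(g,y_i)$ with $y_0=jv$ and a framing of order at most $r$.

Put $\xi=\ell v$. Then $\xi\in P'$ by Lemma~\ref{lem-lattice}(1), and $(\beta,\xi)=\ell$. Hence $\xi\in P$. More precisely $\xi$ is primitive in $P$, since otherwise $v\in P$ and $\lambda$ would be a Hecke triple.

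Any two framings of a spiral are connected by passes at walls through its points. By Lemma~\ref{lem-moves}, if such a pass increases the order, then the corresponding flip lowers it. By \eqref{eq-minimal}, all framings of $(g,y_i)$ therefore have order at most $r$. We may thus apply Lemma~\ref{lem-fold} to the vector $-v$.

Let $S(\epsilon)$ be the spiral given by $gt$ and $y_0-\epsilon v$, $y_1-\epsilon v$, $y_2-\epsilon v$. It has side lengths $\lambda$ for every $\epsilon$. The set of $\epsilon\ge0$ for which it has a framing of order at most $r+1$ is closed and contains all small $\epsilon$. Let $[0,\epsilon_0]$ be the component of $0$ in this set, and suppose that $\epsilon_0<1$.

Then $\ell(j-\epsilon_0)v=(j-\epsilon_0)\xi$ does not lie in $P$. By \eqref{eq-minimal}, no flip of $S(\epsilon_0)$ at a wall through one of its points has order at most $r$. As before, all framings of $S(\epsilon_0)$ then have order at most $r+1$. One of them is also a framing of $S(\epsilon)$ for all $\epsilon$ slightly larger than $\epsilon_0$, a contradiction. So $(j-\epsilon)v$ is feasible for $0\le\epsilon\le1$.
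\end{proof}

\begin{cor}\label{cor-segment}
Under the assumptions of the theorem, $\lambda$ is a Hecke triple if $\ell=2$, and $2\lambda$ is a Hecke triple if $\ell=3$. If $\ell=5$, then $2\lambda$ or $3\lambda$ is a Hecke triple.
\end{cor}
\begin{proof}
In these cases the interval meets $\ZZ$, $\frac12\ZZ$ and $\frac12\ZZ\cup\frac13\ZZ$, respectively. Now apply \ref{ssect-facts}(d).
\end{proof}

\section{The dimension estimate}\label{sect-estimate}

\begin{prop}\label{prop-estimate}
Assume that $\lambda$ is not solvable in any subsystem of rank less than $r$. Then \eqref{eq-estimate} holds for every $\Psi$-solution with $a_i\in W\lambda_i$ in each of the following cases.
\[
\begin{array}{c|cc|cc|ccc}
\Phi&E_6&E_6&E_7&E_7&E_8&E_8&E_8\\
\Psi&A_5+A_1&3A_2&A_7&A_5+A_2&A_8&E_6+A_2&2A_4\\
\ell=[Q:\ZZ\Psi]&2&3&2&3&3&3&5
\end{array}
\]
\end{prop}

The proof occupies this section.

\subsection{}\label{ssect-setup}
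The Lie algebra $\g$ is graded by $Q/\ZZ\Psi\cong\ZZ/\ell$, and $\h=\g_0$ has root system $\Psi$. Let $A_i\in\h$ be Hermitian elements realising the solution. Their common centraliser in $\g$ is zero. Indeed it is the complexification of a compact Lie algebra, and a non-zero element of the latter would give a solution in a proper Levi subalgebra. In particular the $A_i$ act irreducibly on the standard representation of each factor of $\h$ of type $A$.

Let $\lf^i$ be the centraliser of $a_i$ in $\g$, a graded Levi subalgebra. For each simple factor $\h'$ of $\h$, the map $(x_i)\mapsto\sum[x_i,A_i]$ from $(\h')^3$ to $\h'$ is onto. Its kernel contains the direct sum of the diagonal and of the three centralisers. Hence
\begin{equation}\label{eq-scott}
 \sum_i\dim(\lf^i\cap\h')\le\dim\h'.
\end{equation}
In particular every $a_i$ has a non-zero component in every factor.

For $\ell=2,3$ and a graded reductive algebra $\lf$ put $e(\lf)=\dim\lf_1-\dim\lf_0$. For a Levi subalgebra this is the sum of the values on its simple factors, minus its corank. Write $d_i=\dim\lf^i_0$, $z_i=\dim\lf^i_1$ and $e_i=z_i-d_i$. If \eqref{eq-estimate} fails, then
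\begin{equation}\label{eq-fail}
 \sum z_i\ge\dim\g_1,\qquad\sum d_i\le\dim\h,\qquad\sum e_i\ge\dim\g_1-\dim\h.
\end{equation}
We assume this and derive a contradiction.

\subsection{}\label{ssect-CB}
For a semisimple element of $\mathfrak{sl}_n$, we record the multiplicities of its eigenvalues as a partition. For three such elements, let $\chi$ be the sum of the squares of all multiplicities, minus $n^2$. We need two special cases of Crawley-Boevey's solution of the additive Deligne--Simpson problem \cite[Thm.~1]{CB}. There is no irreducible triple with sum zero in either of the following situations.
\begin{enumerate}
 \item[(i)] $\chi=0$, and all multiplicities have a common divisor greater than $1$.
 \item[(ii)] $\chi=2$, and the dimension vector of the associated star-shaped quiver is a sum of two positive roots, each with total trace zero.
\end{enumerate}
In (ii) we only use the roots $(2^2,\,21^2,\,1^4)$ and $(2^2,\,1^4,\,1^4)$, up to the order of the three partitions.

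\subsection{The case $\ell=3$}
The inner automorphisms of order dividing $3$ give the following bounds for a simple factor.
\begin{itemize}
 \item In type $A_m$ with $m\le7$ we have $e\le1$, and $e\le0$ unless $m=2,5$.
 \item In type $D$ we have $e\le0$, and $e\le-1$ for $D_7$.
 \item For $E_6$ we have $e=3$ if the fixed algebra has type $3A_2$, and $e\le-3$ otherwise.
 \item For $E_7$ we have $e=2$ if the fixed algebra has type $A_5+A_2$, and $e\le-7$ otherwise.
\end{itemize}
In a proper Levi subalgebra of $E_6$, $E_7$ or $E_8$, the number of factors $A_2$ and $A_5$ is at most the corank. The only exception is $2A_2+A_1\subset E_6$.

\emph{$3A_2\subset E_6$.} Here $\sum e_i\ge27-24$. So all $\lf^i$ have type $2A_2+A_1$ and $e_i=1$. Then $z_i=7$ and $\sum z_i<27$.

\emph{$A_5+A_2\subset E_7$.} Here $\sum e_i\ge45-43$. So some $\lf^i_0$ has type $3A_2$. It then contains the factor $A_2$ of $\h$, contradicting \eqref{eq-scott}.

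For the next two cases, note that the proper Levi subalgebras of $E_8$ of dimension greater than $68$ have types $E_6$, $E_6+A_1$, $D_7$, $E_7$ and dimensions $80$, $82$, $92$, $134$. We also have $3z_i=\dim\lf^i+e_i$.

\emph{$A_8\subset E_8$.} Here $\sum e_i\ge84-80$. We have $e_i\le2$, and $e_i>0$ forces the partition of $a_i$ to be $3^3$ or $63$. If all $e_i$ are positive, then all partitions are $3^3$ by \eqref{eq-scott}, which \ref{ssect-CB}(i) excludes. So we may assume that $e=(2,2,0)$. Then $\lf^1$ and $\lf^2$ have type $E_6+A_1$ and $z_1=z_2=28$. Thus $\dim\lf^3=3z_3\ge84$, but neither $92$ nor $134$ is divisible by $3$.

\emph{$E_6+A_2\subset E_8$.} Here $\sum z_i\ge81$ and $\sum e_i\ge-5$. Each $\lf^i_0$ is a product of proper Levi subalgebras of $E_6$ and $A_2$, so its factors include neither $3A_2$ nor $A_5+A_2$. Hence $e_i\le0$. For the four large types we have $e_i\le-5,-4,-2,-8$, respectively.

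So $E_7$ does not occur, and all $z_i\le30$. As $z_i\le22$ for the other types, two of the $\lf^i$ are large. Both must be of type $D_7$, with $e_i=-2$ and $z_i=30$. But $\g_1=\CC^{27}\otimes\CC^3$, so $z_i\le27$ if the $A_2$-component of $a_i$ is regular. Hence two of these components are singular, contradicting \eqref{eq-scott}.

\subsection{The case $\ell=2$}
Inner involutions give the following bounds.
\begin{itemize}
 \item In type $A_m$ we have $e\le1$, and $e\le0$ if $m$ is even.
 \item For $D_4$, $D_5$, $D_6$ we have $e=4,3,6$ if the fixed algebra has type $4A_1$, $A_3+2A_1$, $2A_3$, respectively. Otherwise $e\le-2$.
 \item For $E_6$ we have $e\le2$.
\end{itemize}

\emph{$A_5+A_1\subset E_6$.} Here $\sum e_i\ge40-38$. Inspecting the Levi subalgebras of $E_6$, we see that $e_i>0$ requires $\lf^i_0$ to have type $4A_1$ or $A_3+2A_1$. But the root system of $\lf^i_0$ is a Levi subsystem of $A_5$.

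\emph{$A_7\subset E_7$.} Here $\g_1=\bigwedge^4\CC^8$. So $z_i$ is the number of ways to choose four of the eight eigenvalues of $a_i$ with sum zero. We have $\sum z_i\ge70$, $\sum d_i\le63$ and $\sum e_i\ge7$. Each $e_i$ is odd, and the cases with $e_i>1$ are as follows.
\[
\begin{array}{c|ccc}
\lf^i&D_6&D_5+A_1&D_4+A_1\\
\text{partition}&4^2&42^2&2^4\\
(d_i,z_i)&(31,36)&(23,26)&(15,18)
\end{array}
\]
In the first two cases the spectrum is symmetric under $x\mapsto-x$. The cases with $e_i=1$ are
\[
\begin{array}{c|cccc}
\lf^i&E_6&D_5&A_5+A_1&D_4\\
d_i&39&23&19&15\\ \hline
\lf^i&A_3+A_2+A_1&A_3+2A_1&A_2+3A_1&4A_1\\
d_i&13&11&9&7
\end{array}
\]
If no $\lf^i$ has type $D_6$, then two of the $e_i$ equal $3$, and the three inequalities leave only the partitions $(42^2,42^2,2^4)$. If $\lf^1$ has type $D_6$, then $d_2+d_3\le32$ and $z_2+z_3\ge34$. This leaves
\[
 (2^4,2^4),\quad(42^2,21^6),\quad(2^4,32^21),\quad(42^2,1^8),\quad(3^21^2,2^31^2)
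\]
for the other two partitions. We exclude these six possibilities in pairs.

The triples $(42^2,42^2,2^4)$ and $(4^2,2^4,2^4)$ fall under \ref{ssect-CB}(i).

The triples $(4^2,42^2,21^6)$ and $(4^2,2^4,32^21)$ have $\chi=2$. Halving the multiplicities splits $a_1$ and $a_2$ into two parts of trace zero. To apply \ref{ssect-CB}(ii) we split $a_3$ as well. For $21^6$ we have $z_3\ge8$. Some zero-sum set separates the two equal eigenvalues, since $E_7$ has no Levi subsystem with five factors $A_1$. This gives two parts $1^4$. For $32^21$ we have $z_3=16$. The splittings with a part $31$ or $2^2$ contribute at most $2+4+6$ to $z_3$. So there is a splitting whose parts are $21^2$ or $1^4$.

In the last two cases all three spectra are symmetric, for the following reasons. For $(4^2,42^2,1^8)$ we have $z_2=26$ and $z_3=8$. So $a_3$ is orthogonal to four mutually orthogonal vectors in $\{\pm1\}^8$ with sum zero. Up to sign these are characters for an identification of the coordinates with $(\ZZ/2)^3$. Thus $a_3$ is a combination of the three remaining non-trivial characters. These are independent since $a_3$ has distinct entries, and the symmetry follows.

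For $(4^2,3^21^2,2^31^2)$ the types of $\lf^2$ and $\lf^3$ are $A_5+A_1$ and $A_3+A_2+A_1$. So $a_2$ and $a_3$ are multiples of vectors in $Q$ of squared norms $6$ and $12$. Such vectors have sum zero, and their entries lie all in $\ZZ$ or all in $\frac12+\ZZ$. With the given multiplicities, the only ones are the permutations of
\[
 \tfrac12(3,1,1,1,-1,-1,-1,-3)\quad\text{and}\quad(2,1,1,0,0,-1,-1,-2).
\]

The kernels of the $A_i$ on $\bigwedge^2\CC^8$ therefore have dimensions $(16,10,4)$ or $(16,10,6)$. By symmetry their negative eigenspaces have total dimension at most $(84-30)/2<28$. So some non-zero $\eta\in\bigwedge^2\CC^8$ lies in the sum of the non-negative eigenspaces of each $A_i$. As $\sum A_i=0$, it is killed by all three. By irreducibility $\eta$ is non-degenerate. Then $\eta\wedge\eta$ is a non-zero element of $\g_1$ commuting with all $A_i$, which contradicts \ref{ssect-setup}.

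\subsection{The case $\ell=5$}
For an automorphism of order $n$ of a simple Lie algebra, $n$ times the dimension of the fixed subalgebra is at least the number of roots \cite{Re}. If $\lf\subset E_8$ is a Levi subalgebra of corank $c$ with $\nu$ roots, we get $5\dim\lf_0\ge\nu+5c$. For $c=1$ the inequality is strict, because $\nu\in\{126,84,74,56,46,44,32,28\}$ is not divisible by $5$. So $\dim\lf=\nu+8\le5\dim\lf_0+2$ for every proper Levi subalgebra. By \eqref{eq-scott} the left hand side of \eqref{eq-estimate} is at most $4\cdot48+6<200$. This completes the proof of Proposition~\ref{prop-estimate}. \qed

\section{Proof of the main results}\label{sect-proof}

\subsection{}\label{ssect-subsystems}
We recall the classification of subsystems \cite{Dy}. The maximal proper subsystems of $E_6$ are $A_5+A_1$, $3A_2$ and the Levi subsystem $D_5$. Those of $E_7$ are $A_7$, $D_6+A_1$, $A_5+A_2$ and the Levi subsystem $E_6$. A subsystem of rank less than $r$ is orthogonal to a primitive element of $P$. Reducing this element modulo $2$, we see that the subsystem is contained in a maximal one which does not have index $3$.

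Every proper subsystem of rank $8$ in $E_8$ is contained in one of type $D_8$, or has one of the types
\[
 E_7+A_1,\quad A_7+A_1,\quad A_8,\quad E_6+A_2,\quad A_5+A_2+A_1,\quad 2A_4,\quad 4A_2.
\]
The types $A_7+A_1$ and $A_5+A_2+A_1$ lie in $E_7+A_1$, and the latter lies in $E_6+A_2$ too.

Finally, let $a$ be a $\Psi$-solution with $\sum a_i\in Q$. If $N$ kills the torsion of $Q/\ZZ\Psi$, then $N\sum a_i\in\ZZ\Psi$. So the projections of $Na$ to the components of $\Psi$ are admissible. We combine this with \ref{ssect-facts}(b) and (c) without further comment.

\begin{proof}[Proof of Proposition~\ref{prop-E67}]
Let $\Phi=E_6$. If $\lambda$ is solvable in $A_5+A_1$ or $D_5$, then $2\lambda$ is a Hecke triple. Otherwise every proper subsystem in which it is solvable has type $3A_2$. Then Proposition~\ref{prop-estimate} and Corollary~\ref{cor-segment} apply with $\ell=3$.

Let $\Phi=E_7$. If $\lambda$ is solvable in $A_7$, $D_6+A_1$ or $E_6$, then $2\lambda$ is a Hecke triple, in the last case by what we have just shown. Otherwise only $A_5+A_2$ can occur, and we conclude in the same way.
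\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume that $2\lambda$ is not a Hecke triple. Let $\mathcal S$ be the set of types of proper subsystems in which $\lambda$ is solvable.

The set $\mathcal S$ does not contain $D_8$. It contains no type of rank less than $8$ either, by Proposition~\ref{prop-E67} and \ref{ssect-facts}(b) applied to the factors of a Levi subsystem. For $\Psi=4A_2$ we have $Q/\ZZ\Psi\cong(\ZZ/3)^2$, and each of the four subgroups of order $3$ corresponds to a subsystem $\Psi'$ of type $E_6+A_2$. A $\Psi$-solution would have its sum in one of the lattices $\ZZ\Psi'$, which Proposition~\ref{prop-E67} again excludes. Hence
\[
 \mathcal S\subset\{E_7+A_1,\ A_7+A_1,\ A_8,\ E_6+A_2,\ A_5+A_2+A_1,\ 2A_4\}.
\]

\emph{Claim: if $A_5+A_2+A_1\notin\mathcal S$, then $\mathcal S\subset\{A_8,\,E_6+A_2,\,2A_4\}$.} Otherwise there is a solution $a$ for $E_7+A_1$. The projection of $2a$ to $E_7$ is admissible. If it is solvable in a proper subsystem $\Psi'\subset E_7$, then $\Psi'+A_1\in\mathcal S$, so $\Psi'$ has type $A_7$. By Proposition~\ref{prop-estimate} and Corollary~\ref{cor-segment} with $\ell=2$, the projection is a Hecke triple. Then so is $2\lambda$, contrary to our assumption.

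Under the hypothesis of (1), the claim gives $\mathcal S\subset\{A_8,\,E_6+A_2\}$. Proposition~\ref{prop-estimate} and Corollary~\ref{cor-segment} with $\ell=3$ now give a contradiction. This proves (1).

For (2), assume in addition that $3\lambda$ is not a Hecke triple. Then $A_8\notin\mathcal S$. Suppose that $a$ is a solution for $E_6+A_2$. The projection of $3a$ to $E_6$ is admissible, and the only proper subsystems in which it can be solvable have type $A_5+A_1$. By the case $\ell=2$ it is a Hecke triple, and then so is $3\lambda$. Thus $\mathcal S$ contains neither $E_6+A_2$ nor $A_5+A_2+A_1$. By the claim $\mathcal S\subset\{2A_4\}$, and the case $\ell=5$ gives a contradiction. The assertion about $6\lambda$ follows from \ref{ssect-facts}(d).
\end{proof}

\subsection{}
For a standard Levi subgroup $M$, let $c_\mu(\eta)$ be the coefficient of the $M$-dominant coweight $\eta$ in the constant term of the characteristic function of $K\varpi^\mu K$.

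\begin{cor}\label{cor-app}
Each of the following statements holds with $N=2$ in types $E_6$ and $E_7$, and with some $N\in\{2,3\}$, depending on the coweights, in type $E_8$.
\begin{enumerate}
 \item If $\mu-\eta\in Q$ and $c_{n\mu}(n\eta)\ne0$ for some $n\ge1$, then $c_{N\mu}(N\eta)\ne0$.
 \item If $\lambda$ is admissible, then the tensor product of the three representations of the dual group with highest weights $Nk_\Phi\lambda_i$ has a non-zero invariant.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\zeta$ be a coweight which is central in $M$ and sufficiently large on the positive roots outside $M$, and write $*$ for $-w_0$. By \cite[Thm.~3.3]{HKM}, for every $n\ge1$ we have $c_{n\mu}(n\eta)\ne0$ if and only if $n(\zeta+\eta,\mu^*,\zeta^*)$ is a Hecke triple. This gives (1). By \cite[Thm.~1.8]{KM2}, multiplying a Hecke triple by $k_\Phi$ gives highest weights whose tensor product has a non-zero invariant. This gives (2).
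\end{proof}

\end{document}
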